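\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title[Relaxation time of quantized Anosov maps]{Relaxation time of quantized Anosov maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fannjiang, Nonnenmacher and Wo{\l}owski proved that a quantized Anosov map of the torus, perturbed by noise of strength $\ep$, obeys the classical logarithmic bounds on the relaxation time when $\hbar<\ep^E$, for some exponent $E$ depending on the map. We give a short proof of this theorem. The norms of the quantum and classical propagators are compared directly, by telescoping a one-step Egorov estimate which involves a single derivative of the observable. For the noisy evolution every $E>3/2$ is admissible, whatever the map, and for $E>9/2$ the quantum and classical relaxation times differ by at most one step. We also give an elementary proof of the exact asymptotics for ergodic toral symplectomorphisms.
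\end{abstract}

\maketitle

\section{Introduction}

A conservative system exposed to weak noise eventually forgets its initial state. Its \emph{relaxation time} is the number of steps after which every fluctuation has been damped by a fixed factor. For volume-preserving maps of the torus this time was studied in \cite{FW,FNW1}. If the map is Anosov, it is of order $\ln(\ep^{-1})$, where $\ep$ is the strength of the noise.

The quantum problem has a second small parameter, $\hbar=(2\pi N)^{-1}$. The main theorem of Fannjiang, Nonnenmacher and Wo{\l}owski \cite[Theorem~2]{FNW2} says that the classical lower and upper bounds survive quantization, with the same prefactors, in a r\'egime $N>\ep^{-E}$. Their proof follows individual Fourier modes. They bound the high derivatives of long iterates of the map, with and without noise, and use them in Egorov estimates valid up to a fraction of the Ehrenfest time. The classical proofs of the lower and upper bounds are then redone in the quantum setting, with remainders which grow exponentially in time and must be summed over the modes.

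In this paper we prove the same theorem (Theorem~\ref{t:main}) by showing that \emph{the quantum and classical propagators have almost the same norm}. The reason is as follows. In one step, quantization produces an error of size $N^{-2/3}\|\nabla f\|_{L^2}$ on an observable $f$. A normalized observable which has just been through the noise satisfies $\|\nabla f\|_{L^2}\leq C/\ep$, regardless of its history. Since all the operators involved are contractions, these errors simply add up.

Thus no quantum lower or upper bound has to be proved separately, and no derivative of order higher than one is followed along the iteration. Hyperbolicity enters only through the classical bounds of \cite{FNW1}, whose short proofs we include. The one external input is the classical decay of correlations \cite{GL}, which is also an input in \cite{FNW2} and defines the constants in the statement. For the noisy evolution the argument gives an exponent independent of the map. It also provides a power-law r\'egime in which the two relaxation times are asymptotic to each other (Corollary~\ref{c:one}), a point left open in \cite[Section~4.1]{FNW2}.

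Section~\ref{s:linear} and Appendix~\ref{a:arith} are not needed for the main theorem. They reprove the sharper result for linear maps \cite[Theorem~3]{FNW2}, including the arithmetic estimate which is quoted there from \cite{FW}.

We close this introduction with the origin of the ideas. For fixed $\ep$, the norm convergence of the noisy quantum propagator to the classical one is due to Nonnenmacher \cite[Lemma~1]{N}. It is used in \cite{FNW2} for a qualitative statement only, and our Proposition~\ref{p:compare} is a quantitative form of it. For Lindblad equations on Euclidean phase space, Hern\'andez, Ranard and Riedel \cite{HRR1} showed that diffusion extends the quantum-classical correspondence far beyond the Ehrenfest time. Their threshold $\hbar^{4/3}$ for the diffusion constant, shown to be sharp in \cite{HRR2}, corresponds to $\ep=\hbar^{2/3}$. Closest to our method is the work of Galkowski and Zworski \cite{GZ}, who combine Duhamel's formula, contractivity in Hilbert--Schmidt norm and time-independent derivative bounds coming from the diffusion. We use the same mechanism in discrete time and uniformly over all observables; on the torus it requires only Fourier series.

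\section{Setup and notation}

The model is that of \cite{FNW2}. Throughout, $0<\ep\leq1$ and $N\geq2$. The letters $C,c$ denote positive constants which may depend on the map, the shape of the noise and the fixed exponents, but never on $\ep$, $N$, the time, the observables or the Bloch angle. We write $a\approx b$ if $a/b\to1$.

\subsection{Observables on the torus}

For $k=(k_q,k_p)\in\IZ^{2d}$ and $x=(q,p)\in\IT^{2d}$, put $k\wedge x=k_p\cdot q-k_q\cdot p$ and $w_k(x)=e^{2\pi i k\wedge x}$. Classical observables $f=\sum_{k\neq0}\hat f(k)w_k$ belong to the space $L^2_0$ of zero-mean functions, with norm $\|\cdot\|$. We set $\|f\|_{H^a}^2=\sum|k|^{2a}|\hat f(k)|^2$, so that $2\pi\|f\|_{H^1}=\|\nabla f\|$. Splitting $f=f_{<R}+f_{\geq R}$ according to the size of $|k|$, we have for $a\leq b$
\begin{equation}\label{e:split}
\|f_{<R}\|_{H^b}\leq R^{b-a}\|f\|_{H^a},\qquad
\|f_{\geq R}\|_{H^a}\leq R^{a-b}\|f\|_{H^b}.
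\end{equation}

Quantum observables are operators on a Hilbert space of dimension $N^d$, which depends on a Bloch angle. They carry the Hilbert--Schmidt norm $\|A\|^2=N^{-d}\operatorname{Tr}(A^*A)$. The mode $w_k$ is quantized by a unitary $W_k$, with $W_0=I$ and
\begin{equation}\label{e:CCR}
W_kW_m=e^{i\pi k\wedge m/N}\,W_{k+m}.
\end{equation}
Up to a phase, $W_k$ depends only on $k$ modulo $N$. The $W_k$ with $k$ in the cell $\IZ_N^{2d}=\IZ^{2d}\cap(-N/2,N/2]^{2d}$ form an orthonormal basis, and those with $k\neq0$ span the space $\cA_N^0$ of traceless operators.

Hamiltonians are quantized by the Weyl rule $\Op(H)=\sum_{k\in\IZ^{2d}}\hat H(k)W_k$. To compare classical and quantum observables we use instead its truncation
\[
Q:L^2_0\to\cA^0_N,\qquad Qf=\sum_{k\in\IZ_N^{2d}}\hat f(k)\,W_k .
\]
This operator maps the unit ball \emph{onto} the unit ball, and by \eqref{e:split}
\begin{equation}\label{e:Q}
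\|f\|\geq\|Qf\|\geq\|f_{<N/2}\|\geq\|f\|-2N^{-1}\|f\|_{H^1}.
\end{equation}

\subsection{Quantized maps}

A \emph{quantizable} map is a product $\Phi=F\circ t_v\circ\Phi_1$. Here $F\in Sp(2d,\IZ)$, $t_v$ is the translation by $v$, and $\Phi_t$ is the flow of the vector field $X_{H_t}=\partial_pH_t\cdot\partial_q-\partial_qH_t\cdot\partial_p$ of a smooth real Hamiltonian $H_t$ on the torus. The Koopman operator $Kf=f\circ\Phi$ is unitary on $L^2_0$ and factors accordingly as $K=K_1K_vK_F$. The chain rule gives
\begin{equation}\label{e:chain}
\|K^nf\|_{H^1}\leq\|D\Phi^n\|_\infty\,\|f\|_{H^1}.
\end{equation}
The quantum Koopman operator is the unitary operator $\cU=\cU_1\cU_v\cU_F$ on $\cA_N^0$, where
\[
\cU_FW_k=W_{F^{-1}k},\qquad \cU_vW_k=e^{2\pi ik\wedge v_N}W_k,\qquad \cU_1A=U_1^*AU_1 .
\]
The Bloch angle is any one for which $\cU_F$ is well defined, $v_N$ is a point of $N^{-1}\IZ^{2d}$ nearest to $v$, and $U_t$ solves $\partial_tU_t=-2\pi iN\Op(H_t)U_t$ with $U_0=I$.

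\subsection{Classical and quantum noise}

Let $g$ be an even probability density in the Schwartz space of $\IR^{2d}$, with $g(0)>0$, and let $\hat g(\xi)=\int g(x)e^{-2\pi i\xi\wedge x}dx$. The classical noise operator is $Gw_k=\hat g(\ep k)w_k$. It is a contraction for each norm $H^a$, and
\begin{equation}\label{e:G}
\begin{gathered}
\|f-Gf\|\leq C\ep\|f\|_{H^1},\qquad
\|Gf\|_{H^1}\leq C\ep^{-1}\|f\|,\\
\|Gf\|_{C^s}\leq C\ep^{-d-s}\|f\|.
\end{gathered}
\end{equation}
The first two bounds restate $|1-\hat g(\xi)|\leq C|\xi|$ and $|\xi||\hat g(\xi)|\leq C$. The third follows from the Cauchy--Schwarz inequality, since $\sum_k|k|^{2s}|\hat g(\ep k)|^2\leq C\ep^{-2d-2s}$.

The quantum noise operator $\cG$ is the average of the conjugations $A\mapsto W_j^*AW_j$, $j\in\IZ^{2d}$, with weights proportional to $g(j/(\ep N))$. It is therefore a contraction. By \eqref{e:CCR} and Poisson summation,
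\begin{equation}\label{e:gamma}
\cG W_k=\gamma(k)W_k,\qquad
\gamma(k)=\frac{\sum_{m\in\IZ^{2d}}\hat g(\ep(k+Nm))}{\sum_{m\in\IZ^{2d}}\hat g(\ep Nm)}.
\end{equation}
For $k\in\IZ_N^{2d}$ we have $|k+Nm|\geq N|m|/2$, so the terms $m\neq0$ contribute $\cO((\ep N)^{-2d-1})$ to each sum. Hence
\begin{equation}\label{e:noise}
|\gamma(k)-\hat g(\ep k)|\leq\frac{C}{\ep N},\qquad k\in\IZ_N^{2d},
\end{equation}
when $\ep N$ is large. For bounded $\ep N$ this holds too, the left side being at most $2$.

\subsection{Propagators and relaxation times}

The noisy and the coarse-grained propagators are
\[
T=GK,\qquad\tilde T^{(n)}=GK^nG,\qquad
\cT=\cG\cU,\qquad\tilde\cT^{(n)}=\cG\cU^n\cG .
\]
Their operator norms are taken on $L^2_0$ and $\cA_N^0$. The quantum relaxation times are
\[
\tau_q=\min\{n\geq1:\|\cT^n\|<e^{-1}\},\qquad
\tilde\tau_q=\min\{n\geq1:\|\tilde\cT^{(n)}\|<e^{-1}\}.
\]
The classical times $\tau_c$, $\tilde\tau_c$ are defined in the same way from $T^n$ and $\tilde T^{(n)}$.

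\section{Semiclassical behavior of the relaxation time}

\subsection{Anosov maps}

The upper bounds are expressed through the classical rate of mixing.

\begin{thm}[Gou\"ezel--Liverani {\cite[Section~2]{GL}}]\label{t:GL}
Let $\Phi$ be a volume-preserving $C^\infty$ Anosov diffeomorphism of $\IT^{2d}$, and let $s,s^*\geq1$ be integers. There is $\sigma=\sigma_{s,s^*}\in(0,1)$ such that, for smooth $f,h\in L^2_0$ and $n\geq1$,
\begin{equation}\label{e:mix}
|\la f,K^nh\ra|\leq C\sigma^n\|f\|_{C^{s^*}}\|h\|_{C^s}.
\end{equation}
If $g$ has compact support and $\ep$ is small, the same bound holds with $T$ in place of $K$.
\end{thm}

Fix any such triple $(s,s^*,\sigma)$ and put
\[
\kappa=\frac{2d+s+s^*}{|\ln\sigma|},\qquad\Gamma=\ln\|D\Phi\|_\infty>0 .
\]
Let $\tilde\Gamma>0$ be any rate such that $\|D\Phi^n\|_\infty\leq Ce^{n\tilde\Gamma}$ for all $n\geq0$.

\begin{thm}\label{t:main}
Let $\Phi$ be a quantizable $C^\infty$ Anosov diffeomorphism. The following bounds hold for all sufficiently small $\ep$ and all $N>\ep^{-E}$.

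I) If $E>\frac32(1+\kappa\tilde\Gamma)$, then
\[
\frac1{\tilde\Gamma}\ln(\ep^{-1})-C\leq\tilde\tau_q\leq\kappa\ln(\ep^{-1})+C .
\]

II) If $E>\frac32$ and $g$ has compact support, then
\[
\frac1{\Gamma}\ln(\ep^{-1})-C\leq\tau_q\leq\kappa\ln(\ep^{-1})+C .
\]
\end{thm}

\begin{cor}\label{c:one}
In case II), if $E>9/2$, then $|\tau_q-\tau_c|\leq1$ for small $\ep$.
\end{cor}

\begin{rem}
Theorem~\ref{t:main} contains \cite[Theorem~2]{FNW2}. Indeed, an exponent chosen as in I) for one triple serves for both statements and for all triples, since a smaller $\kappa$ still satisfies the hypothesis and a larger one weakens the conclusion. So $E$ can be taken to depend on $\Phi$ alone. The compact support of $g$ is used only through Theorem~\ref{t:GL}.
\end{rem}

\noindent\textbf{Proof of Theorem~\ref{t:main}.}
We first compare the quantum and classical norms for an arbitrary quantizable map. We then bound the classical norms from below and from above.

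\subsubsection{Egorov estimate and comparison of norms}

If $X$ is a product of the classical operators above and $\cX$ is the corresponding quantum product, we call $\Delta_X=\cX Q-QX$ the \emph{defect} of $X$. Since $\Delta_{XY}=\cX\Delta_Y+\Delta_XY$ and $\cX$ is a contraction,
\begin{equation}\label{e:add}
\|\Delta_{XY}f\|\leq\|\Delta_Yf\|+\|\Delta_XYf\| .
\end{equation}
By \eqref{e:noise}, $\|\Delta_G\|\leq C/(\ep N)$. The defect of the map is estimated in Appendix~\ref{a:Egorov}:

\begin{lem}\label{l:Egorov}
For every quantizable map, $\|\Delta_Kf\|\leq CN^{-2/3}\|f\|_{H^1}$.
\end{lem}

\begin{prop}\label{p:compare}
Let $\Phi$ be any quantizable map. Put $\delta=\ep^{-1}N^{-2/3}$ and $S_n=\sum_{l=0}^{n-1}\|D\Phi^l\|_\infty$. Then, for all $n\geq1$,
\[
\Big|\|\cT^n\|-\|T^n\|\Big|\leq Cn\delta,\qquad
\Big|\|\tilde\cT^{(n)}\|-\|\tilde T^{(n)}\|\Big|\leq CS_n\delta .
\]
\end{prop}

\begin{proof}
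Let $m\geq1$. By \eqref{e:add}, Lemma~\ref{l:Egorov}, \eqref{e:chain} and \eqref{e:G},
\[
\|\Delta_{K^mG}f\|\leq\|\Delta_Gf\|+CN^{-2/3}\sum_{l=0}^{m-1}\|K^lGf\|_{H^1}\leq CS_m\delta\,\|f\| .
\]
Consider $B=G(K^mG)^r$ and $\cB=\cG(\cU^m\cG)^r$, with $r\geq0$. Using \eqref{e:add} again, we get
\[
\|\cB Q-QB\|\leq C(r+1)S_m\delta .
\]
Now $\|\cB Q\|=\|\cB\|$, because $Q$ maps the unit ball onto the unit ball. Moreover $\|Bf\|_{H^1}\leq C\ep^{-1}\|f\|$, so \eqref{e:Q} shows that $\|QB\|$ is within $C/(\ep N)\leq C\delta$ of $\|B\|$. Therefore
\[
\big|\|\cB\|-\|B\|\big|\leq C(r+1)S_m\delta .
\]
The case $(m,r)=(n,1)$ is the second claim. The case $(m,r)=(1,n-1)$ is the first, since then $S_m=1$, $T^n=BK$ and $\cT^n=\cB\cU$, with $K$ and $\cU$ unitary.
\end{proof}

\subsubsection{Classical lower bounds}

Take $w=w_k$ with $|k|=1$. By \eqref{e:G} and \eqref{e:chain}, the $l$-th application of $T$ reduces the norm by at most $C\ep\|KT^{l-1}w\|_{H^1}\leq C\ep e^{l\Gamma}$. Likewise, $\tilde T^{(n)}w$ differs from the unit vector $K^nw$ by at most $C\ep(\|w\|_{H^1}+\|K^nw\|_{H^1})$. Hence
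\begin{equation}\label{e:lower}
\|T^n\|\geq1-C\ep\,e^{n\Gamma},\qquad
\|\tilde T^{(n)}\|\geq1-C\ep\,e^{n\tilde\Gamma}.
\end{equation}

\subsubsection{Classical upper bounds}

Since $G$ is self-adjoint, we have for $f,h\in L^2_0$ and $n\geq3$
\[
\la f,\tilde T^{(n)}h\ra=\la Gf,K^nGh\ra,\qquad
\la f,T^nh\ra=\la K^{-1}Gf,T^{n-2}GKh\ra .
\]
The operator $K^{-1}$ is bounded on $C^{s^*}$. Theorem~\ref{t:GL} and the last bound in \eqref{e:G} thus give, in cases I) and II) respectively,
\begin{equation}\label{e:upper}
\|\tilde T^{(n)}\|\leq C\sigma^n\ep^{-(2d+s+s^*)},\qquad
\|T^n\|\leq C\sigma^n\ep^{-(2d+s+s^*)} .
\end{equation}

\noindent\textbf{Conclusion of the proof.}
Let $n_*=\lceil\kappa\ln(\ep^{-1})\rceil+n_0$, where the constant $n_0\geq3$ is so large that the bounds \eqref{e:upper} are at most $1/4$ for $n=n_*$. For $n\leq n_*$, the relevant error in Proposition~\ref{p:compare} is
\[
\cO\big(\ep^{2E/3-1-\kappa\tilde\Gamma}\big)\ \text{ in case I)},\qquad
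\cO\big(\ep^{2E/3-1}\ln(\ep^{-1})\big)\ \text{ in case II)}.
\]
It is therefore smaller than $1/10$ for small $\ep$.

In case II) we get $\|\cT^{n_*}\|\leq\frac14+\frac1{10}<e^{-1}$, so that $\tau_q\leq n_*$. We may then compare the norms at $n=\tau_q$, where \eqref{e:lower} gives
\[
1-C\ep\,e^{\tau_q\Gamma}\leq\|T^{\tau_q}\|<e^{-1}+\tfrac1{10}<\tfrac12 .
\]
Taking logarithms yields the lower bound. Case I) is identical, with $\tilde\cT^{(n)}$, $\tilde T^{(n)}$ and $\tilde\Gamma$ in place of $\cT^n$, $T^n$ and $\Gamma$. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{c:one}.}
The function $|\hat g|$ has a nondegenerate maximum $1$ at the origin, is smaller than $1$ elsewhere and vanishes at infinity. So $\|T\|=\|G\|\leq1-c\ep^2$. As $\tau_c\geq3$ for small $\ep$ by \eqref{e:lower}, it follows that
\[
\|T^{\tau_c+1}\|\leq e^{-1}(1-c\ep^2),\qquad\|T^{\tau_c-2}\|\geq e^{-1}(1+c\ep^2).
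\]
Since $\tau_c\leq n_*$ and $2E/3-1>2$, the error in Proposition~\ref{p:compare} is $o(\ep^2)$ at these two times. Hence $\|\cT^{\tau_c+1}\|<e^{-1}<\|\cT^{\tau_c-2}\|$, and the claim follows because $\|\cT^n\|$ is nonincreasing in $n$. \qed

\subsection{Ergodic toral symplectomorphisms}\label{s:linear}

Now let $\Phi=F\in Sp(2d,\IZ)$ be diagonalizable over $\IC$ and ergodic, that is, without roots of unity among its eigenvalues. Its minimal dimensionally averaged entropy is
\begin{equation}\label{e:h}
\hat h=\min_P\frac1{\deg P}\sum_{P(\lambda)=0}\ln\max(1,|\lambda|),
\end{equation}
where $P$ runs over the irreducible factors over $\IQ$ of the characteristic polynomial. It is positive by Kronecker's theorem: a nonzero algebraic integer with all conjugates in the closed unit disk is a root of unity. We put $\mu=\max(\|F\|,\|F^{-1}\|)$ and take the Gaussian noise $\hat g(\xi)=e^{-|\xi|^2}$.

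\begin{thm}[{\cite[Theorem~3]{FNW2}}]\label{t:linear}
Under these assumptions:

I) For all $\ep$ and $N$, $\tau_q\geq\tau_c$ and $\tilde\tau_q\geq\tilde\tau_c$.

II) There is $M>0$ such that $\tau_q\approx\tau_c\approx\hat h^{-1}\ln(\ep^{-1})$ as $\ep\to0$ with $N>M\ep^{-1}$.

III) If $\beta>1+\frac{\ln\mu}{2\hat h}$, then $\tilde\tau_q\approx\tilde\tau_c\approx\hat h^{-1}\ln(\ep^{-1})$ as $\ep\to0$ with $N>\ep^{-\beta}$.
\end{thm}

The arithmetic input, proved in Appendix~\ref{a:arith}, is a form of an estimate of \cite{FW}.

\begin{lem}\label{l:arith}
There are constants $c_0,C>0$ such that, for all $n\geq0$:

a) every nonzero $k\in\IZ^{2d}$ satisfies $\max(|k|,|F^nk|)\geq c_0e^{n\hat h}$;

b) some nonzero $k\in\IZ^{2d}$ satisfies $|F^lk|\leq Ce^{n\hat h}$ for all $0\leq l\leq n$.
\end{lem}

\noindent\textbf{Proof of Theorem~\ref{t:linear}.}
The propagators permute the Fourier modes up to scalar factors. Let $L=\{0,\dots,n-1\}$ in the noisy case and $L=\{0,n\}$ in the coarse-grained one. The classical and quantum norms at time $n$ are then
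\begin{equation}\label{e:exact}
\max_{k\neq0}\ \prod_{l\in L}e^{-\ep^2|F^lk|^2}
\qquad\text{and}\qquad
\max_{k\notin N\IZ^{2d}}\ \prod_{l\in L}\gamma(F^lk).
\end{equation}
Pairing $m$ with $-m$ in \eqref{e:gamma} and using $\cosh\geq1$, we find $\gamma(k)\geq e^{-\ep^2|k|^2}$ for every $k$ and every $\ep>0$. The classical maximum is attained at a primitive vector, which is not in $N\IZ^{2d}$. This proves I).

For the upper bounds, \eqref{e:noise} lets us choose $M\geq4\mu$ such that, when $\ep N>M$, every $k\in\IZ_N^{2d}$ with $\gamma(k)\geq e^{-1}$ satisfies $|k|\leq2/\ep$. Both r\'egimes satisfy $\ep N>M$ for small $\ep$. Let $n$ be the least integer with $c_0e^{(n-1)\hat h}>2/\ep$, so that $n=\hat h^{-1}\ln(\ep^{-1})+\cO(1)$.

Suppose that the quantum norm at time $n$ is at least $e^{-1}$. Take a maximizer $k$ in \eqref{e:exact}, and let $k_l\in\IZ_N^{2d}$ represent $F^lk$ modulo $N$. Every factor is at least $e^{-1}$, so $0<|k_l|\leq2/\ep$ for $l\in L$.
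\begin{itemize}
\item In case II), $Fk_l-k_{l+1}$ lies in $N\IZ^{2d}$ and, for $0\leq l\leq n-2$, has length at most $4\mu/\ep<N$. So it vanishes, and $k_{n-1}=F^{n-1}k_0$.
\item In case III), put $a=\lceil n/2\rceil$. The vector $F^ak_0-F^{a-n}k_n$ lies in $N\IZ^{2d}$ and has length at most $4\mu^a/\ep\leq C\ep^{-1-\ln\mu/(2\hat h)}<N$. So $k_n=F^nk_0$.
\end{itemize}
Either conclusion contradicts Lemma~\ref{l:arith}\,a). Hence the quantum time, and by I) the classical one, is at most $\hat h^{-1}\ln(\ep^{-1})+C$.

Finally, by Lemma~\ref{l:arith}\,b), both classical norms at any time $n\geq1$ are at least $\exp(-Cn\ep^2e^{2n\hat h})$. The classical time $\tau$ therefore satisfies $C\tau\ep^2e^{2\tau\hat h}>1$. Together with the upper bound, this gives $\tau\geq\hat h^{-1}\ln(\ep^{-1})-C\ln\ln(\ep^{-1})$, and I) transfers this bound to the quantum time. \qed

\appendix

\section{The Egorov estimate: proof of Lemma~\ref{l:Egorov}}\label{a:Egorov}

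The operators $K_F$ and $K_v$ are bounded on $H^1$, so by \eqref{e:add} it suffices to treat each of the three factors of $K$. Every defect has norm at most $2$.

\smallskip
\emph{The automorphism.} If $|k|<N/(2\|F^{-1}\|)$, then $k$ and $F^{-1}k$ both lie in $\IZ_N^{2d}$, and $\Delta_{K_F}w_k=0$. By \eqref{e:split}, $\|\Delta_{K_F}f\|\leq CN^{-1}\|f\|_{H^1}$.

\smallskip
\emph{The translation.} Here $\Delta_{K_v}w_k=(e^{2\pi ik\wedge v_N}-e^{2\pi ik\wedge v})Qw_k$ and $|v-v_N|\leq C/N$, which gives the same bound.

\smallskip
\emph{The Hamiltonian flow.} As in the usual proof of Egorov's theorem (see \cite{BR,FNW2}), we compare the generators and integrate. For one Fourier mode of the Hamiltonian, put
\[
D_mf=2\pi iN[W_m,Qf]-QX_{w_m}f,
\]
and note that $X_{w_m}w_k=-4\pi^2(m\wedge k)w_{m+k}$. We claim that
\begin{equation}\label{e:Dm}
\|D_mf\|\leq C|m|^3N^{-2}\|f\|_{H^3},
\end{equation}
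with $C$ independent of $m$. As $D_0=0$, assume $m\neq0$ and let $R=N/(4|m|)$. If $0<|k|<R$, then $|k|$ and $|m+k|$ are at most $2|m||k|<N/2$. So the truncation plays no role, and \eqref{e:CCR} gives
\[
D_mw_k=4\pi N(y-\sin y)\,W_{m+k},\qquad y=\pi\,m\wedge k/N .
\]
These $W_{m+k}$ are orthonormal and $|y-\sin y|\leq|y|^3$, so $D_mf_{<R}$ obeys the bound \eqref{e:Dm}. For the rest of $f$ we estimate the two terms of $D_m$ separately, using \eqref{e:split}:
\begin{align*}
\|D_mf_{\geq R}\|&\leq4\pi N\|f_{\geq R}\|+4\pi^2|m|\,\|f_{\geq R}\|_{H^1}\\
&\leq C\big(NR^{-3}+|m|R^{-2}\big)\|f\|_{H^3}.
\end{align*}
This proves \eqref{e:Dm}.

For smooth $f$, the function $f_t=f\circ\Phi_1\circ\Phi_t^{-1}$ solves $\partial_tf_t=-X_{H_t}f_t$, with $f_0=K_1f$ and $f_1=f$. Hence
\[
\Delta_{K_1}f=\int_0^1\frac{d}{dt}\big(U_t^*(Qf_t)U_t\big)\,dt
=\int_0^1\sum_m\hat H_t(m)\,U_t^*(D_mf_t)U_t\,dt .
\]
Since the Hamiltonian is smooth, $\sum_m|m|^3|\hat H_t(m)|\leq C$ and $\|f_t\|_{H^3}\leq C\|f\|_{H^3}$ for $0\leq t\leq1$. Thus $\|\Delta_{K_1}f\|\leq CN^{-2}\|f\|_{H^3}$. For $f\in H^1$ we apply this bound to $f_{<\rho}$, with $\rho=N^{2/3}$, and use \eqref{e:split}:
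\[
\|\Delta_{K_1}f\|\leq\big(CN^{-2}\rho^2+2\rho^{-1}\big)\|f\|_{H^1}\leq CN^{-2/3}\|f\|_{H^1}.
\]
This completes the proof. \qed

\section{The arithmetic estimate: proof of Lemma~\ref{l:arith}}\label{a:arith}

Part a) is a Liouville-type argument. Such arguments were applied to toral automorphisms by Katznelson \cite{Ka}, and to their dissipation by Feng and Iyer \cite[Section~4]{FI}. Part b) rests on convexity, as in \cite{FW}.

\smallskip
a) Since $F$ is diagonalizable, we can fix a basis of linear forms on $\IC^{2d}$, each of which satisfies $\ell\circ F=\lambda\ell$ for some eigenvalue $\lambda$ and has coefficients in $\IZ[\lambda]$. Given $k\neq0$, one of them has $\ell(k)\neq0$. Let $(\ell_i,\lambda_i)$, $1\leq i\leq r$, be the images of $(\ell,\lambda)$ under the embeddings of $\IQ(\lambda)$ into $\IC$. The product $\prod_i\ell_i(k)$ is the norm of a nonzero algebraic integer, so its modulus is at least $1$. By \eqref{e:h},
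\begin{align*}
e^{rn\hat h}\leq\prod_{i=1}^r\max(1,|\lambda_i|)^n\,|\ell_i(k)|
&=\prod_{i=1}^r\max\big(|\ell_i(k)|,|\ell_i(F^nk)|\big)\\
&\leq C\max(|k|,|F^nk|)^r .
\end{align*}

b) Let $P$ attain the minimum in \eqref{e:h}. The kernel $V\subset\IR^{2d}$ of $P(F)$ is a rational subspace, so $V\cap\IZ^{2d}$ is a lattice of full rank $D=\dim V$. Split $V=V_+\oplus V_-$ according to whether $|\lambda|>1$ or $|\lambda|\leq1$. The characteristic polynomial of $F$ on $V$ is a power of $P$, hence $|\det(F|_{V_+})|=e^{D\hat h}$. The symmetric convex set
\[
\{x_++x_-:\ x_\pm\in V_\pm,\ |F^nx_+|\leq R,\ |x_-|\leq R\}
\]
therefore has volume $cR^De^{-nD\hat h}$. For $R=Ce^{n\hat h}$ with $C$ large, this exceeds $2^D$ times the covolume of the lattice. By Minkowski's convex body theorem, the set then contains a nonzero lattice point $k$. As $F$ is diagonalizable, its nonnegative powers are uniformly bounded on $V_-$, and its nonpositive powers on $V_+$. Hence $|F^lk|\leq CR$ for $0\leq l\leq n$. \qed

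\end{document}
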